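# Positively curved Alexandrov spaces of almost maximal symmetry rank in dimensions four and five

Claude

*Autonomous unpublished manuscript*

## 1. Results

All actions on Alexandrov spaces are isometric, and *closed* means compact without boundary.

**Previous work.** Harvey and Searle [HS1, Theorem D], extending Grove–Searle [GS], proved that a torus acting effectively on a compact Alexandrov space $X^n$ with $\operatorname{curv}\ge1$ has rank at most $\lfloor (n+1)/2\rfloor$. In the case of equality, $X$ is equivariantly homeomorphic to a linear quotient of $S^n$ or $S^{n+1}$. For orbifolds, Nienhaus and Wulle [NW] obtained a classification up to diffeomorphism.

The next case is *almost maximal* rank, one less than the maximum. For Riemannian manifolds it was settled in dimension four by Hsiang–Kleiner [HK] and Grove–Wilking [GW], and in dimension five by Rong [R]. Alexandrov metrics on topological 4-manifolds were considered in [GG].

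A classification of the Alexandrov 4-spaces with circle symmetry was announced in [HS1]. It was proved in [HS2] only under an extra hypothesis, *Condition Q*, which orbifolds satisfy. The general statement is Conjecture 7.1 of [HS2]. The 2026 lectures [KLP] still list even the exclusion of $S^2\times S^2$ only as an expectation.

**New results.** We prove that conjecture. Thus in dimension four the rank hypothesis in the Harvey–Searle classification drops from two to one.

**Theorem A.** *Let the circle act effectively on a closed orientable Alexandrov space $X^4$ with $\operatorname{curv}\ge1$. Then $X$ is equivariantly homeomorphic to the suspension of a spherical 3-manifold, or to a finite quotient of a weighted complex projective plane, with a linear action.*

In dimension five the rank drops from three to two, at the price of a finite quotient.

**Theorem B.** *Let $T^2$ act effectively on a closed orientable Alexandrov space $X^5$ with $\operatorname{curv}\ge1$.*

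1. *If some circle in $T^2$ has a three-dimensional fixed set, then $X$ is homeomorphic to $S^{5+q}/H$. Here $H\subset O(6+q)$ is a closed subgroup whose identity component is a torus of rank $q\le2$.*
2. *Otherwise there are no fixed points and exactly three circle orbits. For some finite $F\subset T^2$, the space $X/F$ is equivariantly homeomorphic to $S^5/\Gamma$ with the action of $T'/\Gamma\cong T^2/F$. Here $T'$ is the maximal torus of $SU(3)$ and $\Gamma\subset T'$ is finite.*

Both theorems rest on the following estimate, which the Hopf fibration shows to be sharp.

**Theorem C.** *Let the circle act without fixed points on a closed orientable Alexandrov space $M^3$ with $\operatorname{curv}\ge1$. Then there is a distance-noncontracting map from $M/S^1$ to the round 2-sphere of radius $1/2$. In particular, $M/S^1$ has diameter at most $\pi/2$, and its triangles have perimeter at most $\pi$.*

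The quotient need not have curvature $\ge4$. We show that hinge comparison with curvature 4 nevertheless holds at one point, a shortest orbit. The infinitesimal input is an estimate of Heintze–Karcher type [HeK]. To integrate it past the cut locus, we follow wave fronts in a branched cover.

## 2. Tools

We use standard Alexandrov geometry [BGP, P1], Eilenberg's coarea inequality, and the following results.

**(F1)** [HS1, §§3–4] Let a compact Lie group $G$ act on $X$.

- The space of directions $\Sigma_z$ is the join of the unit sphere tangent to the orbit with a normal space $\nu_z$.
- The orbit has a neighbourhood $G\times_{G_z}\operatorname{Cone}(\nu_z)$, and its space of directions in $X/G$ is $\nu_z/G_z$.
- Fixed sets of circles have even codimension.
- If $\operatorname{curv}\ge1$, a torus has a fixed point in even dimensions, and a fixed point or a circle orbit in odd dimensions.

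**(F2)** [HS1, Theorem C] If $\operatorname{curv}X\geq1$ and a circle $C$ has a fixed set of codimension two, then $X\cong(\nu_p*C)/C_p$, equivariantly for $C$. Here $p$ is a point farthest from that set.

**(F3)** [P2] If a geodesic space has $\operatorname{curv}\ge1$ locally, its completion has $\operatorname{curv}\ge1$.

We also need the local step of that proof. An open set $\Omega$ is a *1-domain* if spherical hinge comparison holds for all hinges $([qp],[qs])$ with $p\in\Omega$ and $[qs]\subset\Omega$. Suppose $\Omega_1,\Omega_2$ are 1-domains and all shortest paths between points of an open set $\Omega_3$ lie in $\Omega_1\cup\Omega_2$. Then $\Omega_3$ is a 1-domain [P2, Corollary 2.4]. This step uses no curvature assumption outside $\Omega_1\cup\Omega_2$.

**(F4)** (Perelman; see [AB, §7].) Let $r$ be semiconcave. Almost every point $m$ has Euclidean tangent cone and admits a quadratic form $H$ with
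$$r(z)=r(m)+dr(v)+\tfrac12H(v,v)+o(|v|^2),\qquad v=\log_mz .$$
We call such an $m$ a *Taylor point*.

**(F5)** A closed set $E$ is *extremal* if, for each $q\notin E$, every local minimum of $|q\,\cdot|$ on $E$ is a critical point of $|q\,\cdot|$. This condition is local. It is automatic at points whose space of directions has diameter at most $\pi/2$. The image in $X/G$ of the fixed set of a subgroup is extremal [PP].

If $Y\cong S^3$ has $\operatorname{curv}\ge1$, so does its double cover branched along an extremal simple closed curve. The spaces of directions along the curve are the corresponding double branched covers. This is [GW, Lemma 5.2]; for positive curvature bounds see [HS1, proof of Theorem A] and [HS2, §3.2].

**(F6)** A closed orientable 3-dimensional space with $\operatorname{curv}\ge1$ is homeomorphic to a spherical manifold, and circle actions on it are equivalent to linear ones [HS2, §§2, 5]. Locally linear finite group actions on spherical 3-manifolds are also equivalent to linear ones [KL, DL].

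## 3. A shortest orbit

Let $M$ be as in Theorem C. Dividing $M$ by a finite cyclic group containing all isotropy groups does not change $B=M/S^1$. So we assume that the action is free. Then $\pi:M\to B\cong S^2$ is a principal circle bundle.

Write the action as a flow $g_s$. By subadditivity, the speed of the orbit through $z$ is
$$f(z)=\lim_{h\downarrow0}\frac{|z\,g_hz|}{h}=\sup_{h>0}\frac{|z\,g_hz|}{h}>0 .$$

This speed is finite. Indeed, by Eilenberg's inequality almost every orbit has finite length. Given $b\in B$, almost every $b'$ is interior to a shortest path from $b$ to some point $q$, since cut loci are null [OS]. The gradient flow of the distance from $\pi^{-1}(q)$ is equivariant and locally Lipschitz. It carries $\pi^{-1}(b')$ onto $\pi^{-1}(b)$, which therefore has finite length.

By (F1), rescaling $M$ at $z$ by $1/\tau\to\infty$ gives $\mathbb R\times T_{\pi z}B$, and the orbits converge to the vertical lines. Hence $g_{s\tau}$ converges to vertical translation by $sf(z)$.

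**Lemma 1.** *After a linear change of the parameter $s$, we have $f\ge1$, with equality on an orbit $P(s)$ that is a locally uniform limit of unit-speed local geodesics.*

*Proof.* Put $\delta(h)=\min_z|z\,g_hz|$. Choose $h_i\downarrow0$ realizing $c=\liminf_{h\downarrow0}\delta(h)/h$. Then $c\le f$ everywhere.

Let $z_i$ realize $\delta(h_i)$. Concatenate the translates of $[z_i\,g_{h_i}z_i]$ to a constant-speed curve $P_i$ with $P_i(s+h_i)=g_{h_i}P_i(s)$. Each subarc of parameter length $h_i$ has length $\delta(h_i)$ and joins a point to its $g_{h_i}$-image. It is therefore shortest, so $P_i$ is a local geodesic.

A subsequence of the $P_i$ converges to an orbit of speed at most $c$. Thus $c=\min f>0$, and we normalize $c=1$. ∎

For any $z$, the function $h=\cos|z\,\cdot|$ satisfies $h''+h\ge0$ along local geodesics, hence along $P$. Integration over a period gives $\max_Ph\ge0$. So every point of $B$ lies within $\pi/2$ of $p=\pi(P)$.

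**Lemma 2.** *If $\gamma$ is a unit-speed horizontal shortest path starting at $P(0)$, then $f(\gamma(\tau))\to1$ as $\tau\to0$.*

*Proof.* Rescale by $1/\tau$. Then $m=\gamma(\tau)$ converges to a point $(0,\xi)\in\mathbb R\times T_pB$, and $T_pB$ is flat near $\xi$. Take four short segments from $\xi$ at consecutive right angles. Approximate them by shortest paths from $\pi(m)$ and lift these to $m$.

By lower semicontinuity of angles, their directions are pairwise at least $\pi/2-o(1)$ apart. They are therefore $(\pi/4+o(1))$-dense in the equator of $\Sigma_m=S^0*\Sigma_{\pi m}B$.

Likewise, for $1\le|s|\le2$, every shortest path from $m$ to $g_{s\tau}m$ makes angle at least $\pi/2-o(1)$ with all four. Its direction is thus $o(1)$-close to a pole. For all $s\in[1,2]$ it is the same pole, since these directions make angle $\pi-o(1)$ with the direction for $s=-1$.

By first variation, the Lipschitz function $u\mapsto|m\,g_um|$ is monotone on $[\tau,2\tau]$, with slope at least $(1-o(1))f(m)$ in absolute value. Its total change there is $\tau+o(\tau)$. Hence $f(m)\le1+o(1)$. ∎

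Put $j(t)=\sin t\cos t$. Let $\mathbb S$ be the sphere of radius $1/2$, with metric $dt^2+j(t)^2d\theta^2$ for $0\le t\le\pi/2$.

**Theorem 3.** *Let $\alpha=[px]$ and $\beta=[py]$ be shortest paths in $B$ of lengths $r_1,r_2$, making angle $\omega$. Then $|xy|$ is at most the distance in $\mathbb S$ from $(r_1,0)$ to $(r_2,\omega)$.*

This implies Theorem C. Stretch the circle $\Sigma_pB$ to length $2\pi$, and send each $x$ to the pair consisting of $|px|$ and the direction of a chosen shortest path $[px]$. The next two sections prove Theorem 3.

## 4. The length of a wave front

Let $p,x,y\in B$ be distinct. Let $\hat B\cong S^2$ be the $N$-fold cyclic cover of $B$ branched at $x$ and $y$, and let $\hat M\to\hat B$ be the pulled-back bundle.

Give both spaces the lifted length metrics. They are compact geodesic spaces with $\hat B=\hat M/S^1$. Away from the branch locus they are locally isometric to $B$ and $M$. We make no curvature assumption at the branch locus.

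Fix lifts of $p$ and $P$, denoted by the same letters. Let $r$ denote the distance from them. Off $P$ and the branch orbits, $r$ is locally semiconcave, because it is locally the minimum of $r(q)+|q\,\cdot|$ over $q$ in a small metric sphere.

A *radial path* is a unit-speed path $\gamma$ in $\hat M$ that avoids the branch orbits and satisfies $r(\gamma(t))=t$, starting from $t=0$.

**Lemma 4.** *Let $m=\gamma(t)$, with $0<t<\pi/2$, be an interior point of a radial path and a Taylor point of $r$. Then the trace of $H$ on $\dot\gamma^\perp$ is at most $\cot t-\tan t=j'(t)/j(t)$.*

*Proof.* Assume $\gamma(0)=P(0)$. Since $\gamma$ extends past $m$, each subarc of $\gamma[0,t]$ is the unique shortest path between its ends. By compactness, shortest paths between points near such a subarc stay near it. Cover $\gamma[0,t]$ by small balls and apply (F3) repeatedly. This gives a 1-domain containing $\gamma[0,t]$.

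Put $d_s=|mP(s)|\ge t$. Near $s=0$, the function $h(s)=\cos d_s$ satisfies $h''+h\ge0$, by comparison in this domain and Lemma 1. It has a maximum at $0$. Hence
$$\cos d_s\ge\cos t\cos s,\qquad d_s=t+O(s^2).$$

Let $\xi_s\in T_m=\mathbb R^3$ be the direction of a shortest path to $P(s)$. Then $\xi_s\to\xi_0=-\dot\gamma$. As $s\downarrow0$ we have $|P(0)P(s)|=s+o(s)$, so hinge comparison gives
$$|\xi_s-\xi_0|\ge(1-o(1))\,s/\sin t .$$
Along a sequence $s\downarrow0$, the vectors $(\xi_s-\xi_0)/|\xi_s-\xi_0|$ converge to a unit vector $w\perp\dot\gamma$.

Let $z\to m$ in such a way that $v=\log_mz$ satisfies $\langle v,\xi_0\rangle=o(|v|)$. Taylor expansion and hinge comparison give, respectively,
$$\cos r(z)=\cos t+\sin t\,\langle\xi_0,v\rangle-\tfrac12\sin t\,H(v,v)+o(|v|^2),$$
$$\cos r(z)\ge\cos|zP(s)|\ge\cos d_s\cos|v|+\sin d_s\,\frac{\sin|v|}{|v|}\,\langle\xi_s,v\rangle .$$

Taking $s=0$ yields $H(e,e)\le\cot t$ for every unit vector $e\perp\dot\gamma$.

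Now take $v=s\cos t\cdot w+o(s)$ along the chosen sequence. Comparing terms of order $s^2$ gives
$$-\tfrac12\sin t\cos^2t\,H(w,w)\ \ge\ -\tfrac12\cos t\,(1+\cos^2t)+\cos t .$$
This says $H(w,w)\le-\tan t$, and the trace bound follows. ∎

**Lemma 5.** *Let $0<t<\pi/2$ and let $I\subset\Sigma_p\hat B$ be a closed arc. Consider the shortest paths of length $t$ in $\hat B$ that start at $p$ with direction in $I$ and avoid $x,y$. Their endpoints form a set of $\mathcal H^1$-measure at most $j(t)|I|$.*

*Proof.* By exhaustion it suffices to treat the paths staying at least a fixed distance from $x$ and $y$. They form a compact family $\gamma_\theta$, indexed by their directions $\theta\in A\subset I$. At non-isolated $\theta$, put
$$J(\tau,\theta)=\limsup_{A\ni\theta'\to\theta}\frac{|\gamma_\theta(\tau)\gamma_{\theta'}(\tau)|}{|\theta-\theta'|}.$$

*First variation.* Let $\gamma_1,\gamma_2$ be radial paths defined past $\tau$. Let $\sigma$ be a shortest path from $\gamma_1(\tau)$ to $\gamma_2(\tau)$, of small length $\ell$ and initial direction $e$. Then
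$$\frac{d^+}{d\tau}|\gamma_1(\tau)\gamma_2(\tau)|\le(r\circ\sigma)'(\ell-)-(r\circ\sigma)'(0+)\le\lambda\ell, \tag{1}$$
where $\lambda$ is a local semiconcavity constant of $r$.

If $\gamma_1(\tau)$ is a fixed Taylor point, the middle term of (1) is at most
$$\ell\,\bigl(H(e,e)+o(1)\bigr)\qquad(\ell\to0). \tag{2}$$
To see this, use semiconcavity to bound $(r\circ\sigma)'(\ell-)$ by the difference quotient over $[(1-\eta)\ell,\ell]$, plus $\lambda\eta\ell$. Insert the Taylor expansion and let $\eta\to0$. By horizontal lifting, (1) and (2) also apply in $\hat B$.

For small $\tau$, hinge comparison gives $|\gamma_\theta(\tau)\gamma_{\theta'}(\tau)|\le\tau|\theta-\theta'|$. By (1), the map $\theta\mapsto\gamma_\theta(\tau)$ is then Lipschitz for every $\tau\le t$. Also by (1), if $J(\tau,\theta)=0$ for some $\tau>0$, then $J(t,\theta)=0$. By the area formula, it remains to prove $J(t,\theta)\le j(t)$ for almost every $\theta$.

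*Discarding a null set.* The non-Taylor points of $r$ form an invariant null set. By Eilenberg's inequality, its image in $\hat B$ lies in a Borel null set $Z$, and $\mathcal H^1(Z\cap\{r=\tau\})=0$ for almost every $\tau$.

For $0<\tau<t$ the map $\theta\mapsto\gamma_\theta(\tau)$ is injective. So the area formula gives $J(\tau,\theta)=0$ for almost every $(\tau,\theta)$ with $\gamma_\theta(\tau)\in Z$. By Fubini, almost every $\theta$ with $J(t,\theta)>0$ satisfies $\gamma_\theta(\tau)\notin Z$ for almost every $\tau$. Fix such a $\theta$.

*The estimate.* Let $\gamma$ be a horizontal lift of $\gamma_\theta$, and let $\theta_i\to\theta$ realize $J(t,\theta)$. Put
$$a_i(\tau)=|\gamma_\theta(\tau)\gamma_{\theta_i}(\tau)|,\qquad b_i(\tau)=|\gamma(\tau)\,g_{1/i}\gamma(\tau)| .$$
At $\gamma(\tau)$, the chord realizing $a_i$ is horizontal and the chord realizing $b_i$ is asymptotically vertical. Both are asymptotically orthogonal to $\dot\gamma$, because $r$ takes equal values at their ends. So (2) and Lemma 4 give
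$$\limsup_i\,(\log a_ib_i)'\le j'/j\quad\text{almost everywhere.}$$

By (1), these derivatives are uniformly bounded above on $[\tau_0,t]$ for each $\tau_0>0$. Fatou's lemma yields
$$\frac{J(t,\theta)\,f(\gamma(t))}{j(t)}\le\frac{J(\tau_0,\theta)\,f(\gamma(\tau_0))}{j(\tau_0)} .$$
As $\tau_0\to0$, the right side has upper limit at most $1$, by Lemma 2 and $J(\tau_0,\theta)\le\tau_0$. Since $P$ is a shortest orbit, $f(\gamma(t))\ge1$. Hence $J(t,\theta)\le j(t)$. ∎

## 5. Proof of Theorem 3

By symmetry and continuity we may assume $0<r_1<r_2<\pi/2$. We may also assume $d:=|xy|>r_2-r_1$, since otherwise the claim is trivial. Then $\alpha\cap\beta=\{p\}$ and $\omega>0$.

Put $R=(r_1+r_2+d)/2>r_2$ and fix $0<\varepsilon<R-r_2$. The constants in $O(\varepsilon)$ below are absolute.

### 5.1. Choosing the cover

Let $\sigma=[xy]$. By non-branching, either $\sigma$ meets $\alpha\cup\beta$ only at its ends, or $\sigma=\alpha\cup\beta$. Let $\bar o$ be the interior point of $\sigma$ with
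$$r_1+|x\bar o|=r_2+|y\bar o|=R.$$

Paths from $p$ to $\bar o$ of length less than $R-\varepsilon$ stay at least $\varepsilon/2$ away from $x$ and $y$. By Arzelà–Ascoli they represent finitely many homotopy classes in $B\setminus\{x,y\}$. So for large $N$, at least two lifts $o\in\hat B$ of $\bar o$ satisfy $r(o)\ge R-\varepsilon$.

Lift $\alpha$ and $\beta$ from $p$. Choose such an $o$ so that the lift of $\sigma$ through it forms a Jordan curve with $\alpha$ and $\beta$. Let $\Delta\subset\hat B$ be the closed disc bounded by this curve on the side of the angle $\omega$. Its directions at $p$ form an arc $[0,\omega]$. Its boundary consists of two arcs from $p$ to $o$:
$$\mu_0=\alpha\cup[xo],\qquad\mu_\omega=\beta\cup[yo].$$

Call a point $z$ *left* if $|xz|\le|r(z)-r_1|+\varepsilon$. Call it *right* if $|yz|\le|r(z)-r_2|+\varepsilon$.

If a shortest path from $p$ to $z$ meets $\mu_0\setminus\{p\}$, then $z$ is left. Indeed, either the path is a subarc of $\alpha$, or it contains a point $z'\in[xo]$. In the second case
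$$r(z')\ge r(o)-|z'o|\ge r_1+|xz'|-\varepsilon,$$
so $|xz|\le|xz'|+r(z)-r(z')\le r(z)-r_1+\varepsilon$. The same holds for $\mu_\omega$ and right points.

### 5.2. Fronts

All *levels* $t$ below lie in $(0,\min\{\pi/2,R-\varepsilon\})$.

A *ray* is a shortest path of $\hat B$ that starts at $p$ and otherwise lies in the interior of $\Delta$. We denote it by $\gamma_\theta$, where $\theta\in(0,\omega)$ is its direction.

Let $V_t$ be the component of $\Delta\cap\{r>t\}$ containing $o$. Let $A_t$ be the set of $\theta$ for which the ray $\gamma_\theta$ is defined up to time $t$ and $\gamma_\theta(t)\in\overline{V_t}$.

If $t'<t$ and $\theta\in A_t$, then $\gamma_\theta(t',t]\subset V_{t'}$. In particular $A_t\subset A_{t'}$.

A *rail at level $t$* is one of the numbers $0$ and $\omega$, or an element of $A_{t''}$ for some $t''>t$. For a rail $a$ of the last kind, prolong $\gamma_a[0,t]$ inside $V_t$ to a simple arc $\mu_a$ ending at $o$.

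**Lemma 6.** *Let $b<a$ be rails at level $t$. There is a connected set $\Lambda\subset\{r=t\}$ meeting $\mu_b$ and $\mu_a$, each point of which is one of the following:*

- *$\gamma_\theta(t)$ with $\theta\in A_t\cap[b,a]$;*
- *a left point, in the case $b=0$;*
- *a right point, in the case $a=\omega$.*

*Proof.* All common points of $\mu_a$ and $\mu_b$ other than $p$ lie in $V_t$. Let $o'$ be the first of them along $\mu_a$. The two subarcs from $p$ to $o'$ bound a closed disc $D\subset\Delta$.

Let $K$ be the intersection of $D$ with the frontier of $V_t$ in $\Delta$. Then $r=t$ on $K$, and $K$ separates $p$ from $o'$ in $D$. By the Phragmén–Brouwer property of a disc, some component $\Lambda$ of $K$ also separates them. So $\Lambda$ meets both subarcs.

Take $z\in\Lambda$ and a shortest path from $p$ to $z$. If this path misses $\partial D\setminus\{p\}$, it is a ray with direction in $A_t\cap[b,a]$. Otherwise it meets $\mu_b$ or $\mu_a$ at a level in $(0,t]$. If that rail is $0$ or $\omega$, then $z$ is left or right, respectively. If it comes from a ray, that ray extends past $t$, so by non-branching $z$ is its point at time $t$. ∎

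### 5.3. Walking down the fronts

Choose a smooth curve $c$ in $\mathbb S$ from $(r_1,0)$ to $(r_2,\omega)$ with the following properties:

- its length $L$ is within $\varepsilon$ of the distance between its ends;
- it avoids the poles, and $\theta$ increases along it;
- $t$ is strictly monotone on each of at most two pieces of $c$.

For $\omega<\pi$, take the shortest path. For $\omega=\pi$, take the shortest path for a slightly smaller angle and stretch $\theta$.

Each piece is a graph $\theta=\vartheta(t)$. We describe a *walker* following a piece downwards when $\vartheta$ is increasing. The other case is the mirror image.

Fix a fine partition of the $t$-range of the piece. The walker stands at $\gamma_a(t)$, where $t$ is a partition point, $a\in A_t$ and $a\le\vartheta(t)$. To pass to the next partition point $t'=t-h$, it is given an *obstacle*, which is a rail $b<a$ at level $t'$. Put
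$$u=\max\{b,\min\{a,\vartheta(t')\}\},\qquad\text{so that}\qquad 0\le a-u\le\vartheta(t)-\vartheta(t').$$

Apply Lemma 6 to $b$ and $a$ at level $t'$. The set $\Lambda$ contains $m=\gamma_a(t')$. Call a point of $\Lambda$ a *target* if it is $\gamma_{a'}(t')$ with $a'\in A_{t'}\cap[b,u]$, or if $b=0$ and it is left. Targets exist, because $\Lambda$ meets $\mu_b$.

By Lemma 5, the remaining points of $\Lambda$ have $\mathcal H^1$-measure at most $j(t')(a-u)$. The 1-Lipschitz function $|m\,\cdot|$ maps $\Lambda$ onto an interval containing $0$. Hence some target $z$ satisfies
$$|mz|\le j(t')\bigl(\vartheta(t)-\vartheta(t')\bigr)+h^2. \tag{3}$$

The walker moves to $z$. It *stops* if $b=0$ and $z$ is left, or if $a'=b$. Otherwise $a'\le\vartheta(t')$, and it can continue.

We now bound the length of this step. Suppose $t'$ is not within $\varepsilon$ of $r_1$ or $r_2$. Then $m$ is at least $\varepsilon$ away from $x$ and $y$. So comparison with curvature $0$ holds in the $2\rho$-ball about $m$, for some $0<\rho<\min_ct$ independent of the partition.

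Since $r(z)=t'$, we have $|z\,\gamma_a(t'-\rho)|\ge\rho$. Point-on-side comparison for $z$ and the segment $\gamma_a[t'-\rho,t]$ gives
$$|z\,\gamma_a(t)|^2\le h^2+(1+h/\rho)\,|mz|^2. \tag{4}$$
By (3) and (4), the step is at most $1+o(1)$ times as long as the corresponding subarc of $c$, uniformly as the mesh tends to zero.

For the other steps use $|z\,\gamma_a(t)|\le h+|mz|$. Their heights $h$ sum to $O(\varepsilon)$. So for a fine enough partition:

> $(*)$ At every stage, the distance travelled by the walker is at most the length of the part of $c$ that it has followed, plus $O(\varepsilon)$.

### 5.4. Conclusion

We show that $d\le L+O(\varepsilon)$, which proves Theorem 3.

**Case 1: along $c$, $t$ increases and then possibly decreases.** Let $(t^*,\theta^*)$ be the highest point of $c$. If $t^*\ge R-\varepsilon$, then $L\ge2t^*-r_1-r_2\ge d-2\varepsilon$.

Otherwise apply Lemma 6 to $0$ and $\omega$ at level $t^*$. The connected set $\Lambda$ is the union of two nonempty sets:

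- its left points and its points $\gamma_\theta(t^*)$ with $\theta\in A_{t^*}$, $\theta\le\theta^*$;
- its right points and its points $\gamma_\theta(t^*)$ with $\theta\in A_{t^*}$, $\theta\ge\theta^*$.

So these sets contain points $z^-$ and $z^+$, respectively, with $|z^-z^+|<\varepsilon$.

Unless $z^-$ is already left, start a walker there along the first piece, always with obstacle $0$. Since $\vartheta(r_1)=0\notin A_{r_1}$, it stops at a left point, at some level $t\ge r_1$. That point is within $t-r_1+\varepsilon$ of $x$, and the unused part of the piece has length at least $t-r_1$.

By $(*)$, $|xz^-|$ is at most the length of the first piece plus $O(\varepsilon)$. The same holds for $|yz^+|$ and the second piece; if that piece is trivial, $z^+$ is already right. Adding the two estimates gives the claim.

**Case 2: $t$ decreases and then increases.** Let $(t_*,\theta_*)$ be the lowest point of $c$. Prolong the first piece downwards, at constant $\theta$, by a small amount less than $\varepsilon$. Choose partitions of the two pieces with no level in common.

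Apply Lemma 6 to $0$ and $\omega$ at level $r_2$. By connectedness, some point that is left, or is of the form $\gamma_a(r_2)$ with $a\in A_{r_2}$, lies within $\varepsilon$ of a right point at that level. It is then within $2\varepsilon$ of $y$.

Start a walker there along the second piece, using obstacle $0$ at the levels above $r_1$. If it starts or stops at a left point, we finish as in Case 1.

Otherwise let $a$ be its last label above level $r_1$. Apply Lemma 6 to $0$ and $a$ at level $r_1$. In the same way we obtain $b\in A_{r_1}$, $b\le a$, with $\gamma_b(r_1)$ within $2\varepsilon$ of $x$. Start a second walker there along the first piece.

Process the remaining levels in decreasing order. As long as $b<a$, each walker uses the current label of the other as its obstacle. That label is a rail, because the partitions have no common level.

The labels must eventually coincide, since otherwise we would end with $\theta_*\le b<a\le\theta_*$. When they coincide, the walkers lie on one ray. Their distance is then the difference of their levels, which is at most the unused length of $c$ plus $\varepsilon$. Now $(*)$ gives $d\le L+O(\varepsilon)$.

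This proves Theorem 3, and hence Theorem C. ∎

## 6. Proof of Theorem A

We use the counting argument of [HK] and the branched covers of [GW], as in [HS2].

A space is *small* if its triangles have perimeter at most $\pi$. A point is *small* if its space of directions is small. A space with $\operatorname{curv}\ge1$ has at most three small points [HS2, §3.1]. Applying this to the universal cover and using the Poincaré conjecture gives:

> $(\dagger)$ A closed 3-manifold with $\operatorname{curv}\ge1$ has at most three small points. If it has at least two, it is homeomorphic to $S^3$.

Condition Q requires the following at each isolated fixed point $v$:

1. $\Sigma_v/S^1$ is small.
2. Its double cover branched at any two exceptional orbits is small.
3. If there are three exceptional orbits, then $\operatorname{diam}\Sigma_v/S^1\le\pi/4$.

The Main Theorem of [HS2] is Theorem A under this condition. We prove the first two requirements. We do not prove the third; instead we treat directly the cases in which it would apply.

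### 6.1. Branched covers

A *Hopf surface* is a quotient $M/S^1$ as in Theorem C, with the action free, together with finitely many marked points whose orbits are extremal. By Theorem C, it is small and has diameter at most $\pi/2$.

At an isolated fixed point $v$, the space $\Sigma_v/S^1$, marked at the exceptional orbits, is a Hopf surface. To see this, divide $\Sigma_v$ by a cyclic group containing all isotropy groups and use (F5).

**Lemma 7.** *The double cover $B'$ of a Hopf surface $B$, branched at two marked points, is a Hopf surface when marked at the preimages of the other marked points.*

*Proof.* The circle bundle $M\to B$ has finite fundamental group, generated by a fibre. Passing to the universal cover, we may assume $M\cong S^3$.

Pull the bundle back to $B'$ and lift the metric. The total space is locally isometric either to $M$, or to the double cover of $M$ branched along one extremal orbit. By (F5) and globalization it has $\operatorname{curv}\ge1$. Its quotient is $B'$. The other marked orbits lift to extremal orbits, because extremality is local. ∎

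A *configuration* is a closed 3-manifold $Y$ with $\operatorname{curv}\ge1$, together with a tame finite graph $G\subset Y$ having $n\ge2$ vertices. Isolated vertices and circles without vertices are allowed. We require that:

- the closure of each edge is extremal;
- at each vertex, the space of directions marked by the edges is a Hopf surface.

By $(\dagger)$, a configuration has $n\le3$ and $Y\cong S^3$.

Let $c\subset G$ be a simple closed curve through $n_c$ vertices, and let $Y_c$ be the double cover branched along $c$. Give $Y_c$ the graph formed by the preimages of all vertices and of the edges not in $c$. By (F5) and Lemma 7, this is again a configuration. Therefore
$$2n-n_c\le3,\qquad Y_c\cong S^3. \tag{5}$$
In particular $c$ is unknotted [GW, Theorem C].

### 6.2. The cases

Suppose first that the fixed set has dimension two. Its two-dimensional part is the boundary of $X/S^1$, which is connected. By (F2), $X\cong(\nu_p*S^1)/S^1_p$.

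- If $S^1_p$ is finite, it acts on $\nu_p\cong S^2$ by a group conjugate to a rotation group. Then $X$ is the suspension of a lens space with a linear action.
- Otherwise $p$ is an isolated fixed point, and $\nu_p\cong S^3/\Gamma$ with a linear action, by (F6). Then $X$ is a finite quotient of a weighted projective plane with a linear action.

Now suppose the fixed set consists of $n$ points. The space $X$ is a rational homology manifold, and it is simply connected by Synge's theorem [HS1, §1]. So $n=\chi(X)=2+b_2(X)\ge2$.

By (F1) and (F5), $Y=X/S^1$ is a configuration, with $G$ the image of the non-free orbits. By (F6), each vertex has degree at most three.

If no vertex has degree three, Condition Q holds by Theorem C and Lemma 7. The Main Theorem of [HS2] then applies.

So let $v$ have degree three. If $n=3$, then (5) excludes loops and double edges, and degree three is impossible. Hence $n=2$; call the other vertex $w$. By (5), every cycle contains a vertex.

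There cannot be loops at both $v$ and $w$. Otherwise, branching along the loop at $v$ gives a configuration with three vertices and a cycle through at most two of them, contrary to (5).

Two graphs remain.

### 6.3. Three edges joining $v$ to $w$

Branch along two of the edges, and then along the preimage of the third. By (5), the result is $S^3$.

It is also the regular $\mathbb Z_2^2$-cover of $Y$ branched over $G$. The deck action is locally linear, preserves orientation and has fixed points. By (F6), it is the suspension of the standard action on $S^2$. So $(Y,G)$ is the suspension of a 2-sphere with three marked points.

Remove conical neighbourhoods of $v$ and $w$. By Palais's covering homotopy theorem [Br, II.7], what remains of $X$ is $\Sigma_v\times[0,1]$. Thus $X$ is equivariantly the suspension of $\Sigma_v$, and (F6) finishes this case.

### 6.4. A loop at $v$ and an edge from $v$ to $w$

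Let the isotropy orders be $k\ge2$ on the loop and $l\ge2$ on the edge.

**The order $k$ equals 2.** The spherical manifold $\Sigma_v$ has exceptional fibres of orders $k,k,l$. So if $k\ne2$, then $(k,l)=(3,2)$. Assume this.

Linking number with the loop, modulo 3, defines a connected threefold cover of $X\setminus\{v,w\}$. It is unbranched, because a meridian of the surface over the loop projects to three times a meridian of the loop. The circle action lifts. The metric completion $X'$ adds three copies of $w$ and one point $v'$.

The blow-up of $X'$ at $v'$ is the cone over a threefold cover $\Sigma'$ of $\Sigma_v$. This cover has three exceptional fibres of order two, so it is not simply connected. It is therefore not a suspension, and $\operatorname{diam}\Sigma'<\pi$.

Hence no shortest path passes through $v'$. By (F3), applied to $X'\setminus\{v'\}$, the space $X'$ has $\operatorname{curv}\ge1$. It has four isolated fixed points, contradicting Theorem C and $(\dagger)$.

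**The $S^1$-space $\Sigma_w$ determines $X$.** The loop is unknotted, and the edge can be shrunk towards $v$. So $Y\setminus\{v\}$ is $\mathbb R^3$, and the graph in it is a straight line and a half-line separated by a plane.

By an isotopy of stratum-preserving embeddings, this space shrinks to the interior of a boundary connected sum of two conical neighbourhoods. One is a neighbourhood of $w$, and the other is a neighbourhood of a point of the loop.

By the covering homotopy theorem, $X\setminus\{v\}$ is therefore the interior of the space obtained by joining
$$\overline{\operatorname{Cone}}(\Sigma_w)\qquad\text{and}\qquad S^1\times_{\mathbb Z_2}D^3$$
along solid tori of free orbits in their boundaries. Here $\mathbb Z_2$ acts on $D^3$ by a rotation.

Such solid tori are unique up to equivariant isotopy. The second piece has an equivariant orientation-reversing homeomorphism, given by reflecting the rotation axis. So the result depends only on $\Sigma_w$, and $X$ is its one-point compactification.

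**Every such $\Sigma_w$ occurs in a linear model.** The manifold $\Sigma_w$ has one exceptional fibre, with unnormalized Seifert invariant $(l,\beta)$, where $\gcd(l,\beta)=1$. So it is $[0,1]\times T^2$ with the circles $(1,0)$ and $(l,\beta)$ collapsed at the two ends. The acting circle is $C=(0,1)$.

Let $H$ be the kernel of the homomorphism $T^3\to T^2$ sending the coordinate circles to
$$(1,0),\qquad(l,\beta),\qquad(l,-\beta).$$
The identity component of $H$ has weights $(2l,-1,-1)$. So $W=S^5/H$ is a finite quotient of a weighted projective plane.

The space $W/T^2$ is a triangle $D$, and $W/C$ is the join $\partial D*(T^2/C)\cong S^3$. The circle $C$ acts freely over the open edge $z_0=0$, and with isotropy $\mathbb Z_l$ over the other two open edges. The link at $[0:0:1]$ is $\Sigma_w$.

The involution $\iota(z_0,z_1,z_2)=(\bar z_0,\bar z_2,\bar z_1)$ normalizes $H$ and commutes with $C$. On $W/C$ it reflects both factors of the join. So it is a half-turn whose axis meets $\partial D$ at $[1:0:0]$ and at the midpoint of the opposite edge.

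Over the axis minus $[1:0:0]$, the orbits are free and $\iota$ acts as a constant element $\pm1\in C$. Composing $\iota$ with $-1\in C$ if necessary, we arrange that this element is $-1$.

Then $W/\iota$ has orbit space $S^3$, an unknotted loop of order $2$, and an edge of order $l$ ending at a point with link $\Sigma_w$. By the preceding step, $X\cong W/\iota$ equivariantly. This is a finite quotient of a weighted projective plane with a linear action. Theorem A is proved. ∎

## 7. Proof of Theorem B

**Part 1.** Let the circle $C$ have a three-dimensional fixed set. By (F2), $X\cong(\nu_p*C)/C_p$.

- If $C_p$ is finite, then $\nu_p$ has dimension three, and the action on it is linear by (F1) and (F6).
- If $C_p=C$, then $\nu_p$ has dimension four, and the action on it is linear by Theorem A.

In both cases $\nu_p\cong S^m/H'$, and $C_p$ is induced by a compact linear group $H\supset H'$. Let $H$ act on the circle $C$ through $H\to C_p$. Then $X\cong(S^m*S^1)/H$, with $m\in\{3,4,5\}$ and $\dim H=m-3\le2$.

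**Part 2.** At a fixed point, $T^2$ would act with maximal rank on the space of directions. Some circle would then have a fixed set of codimension two [HS1, §6]. So there are no fixed points, and by (F1) there is a circle orbit.

There are finitely many isotropy groups. Let $F$ be the $N$-torsion subgroup of $T^2$, where $N$ annihilates all their component groups. Then $T_0=T^2/F$ acts with connected isotropy groups on the closed orientable space $X_0=X/F$.

At a circle orbit, the isotropy circle $C_i$ has no fixed point in the three-dimensional normal space, by hypothesis and (F1). So it acts freely there. The circle orbits are therefore isolated. By Theorem C, their images $y_1,\dots,y_n$ are small points of the closed orientable 3-manifold $Y=X_0/T_0$.

Over $Y\setminus\{y_i\}$ we have a principal $T_0$-bundle. Its Euler class on a small sphere about $y_i$ is a nonzero multiple $e_i\in\pi_1T_0$ of the class of $C_i$, and $\sum e_i=0$. Thus $n\ge2$. By $(\dagger)$, $Y\cong S^3$ and $n\le3$.

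If all the $e_i$ were parallel, $X_0/C_1$ would be a principal circle bundle over $S^3$. It would have infinite fundamental group, contradicting $\operatorname{curv}\ge1$. So $n=3$, and $e_1,e_2$ are independent.

The action of $T'$ on $S^5$ has the same description, with classes $e'_1,e'_2$ forming a basis of $\pi_1T'$. Let $\Gamma$ be the kernel of the covering $T'\to T_0$ sending $e_i'$ to $e_i$. The free parts of $S^5/\Gamma$ and $X_0$ are principal bundles over the thrice-punctured $S^3$ with the same Euler class. They are therefore isomorphic.

Near $y_i$, both spaces have the form $(T_0/C_i)\times\operatorname{Cone}(\nu)$. Their projections to $T_0/C_i$ differ by a map from a punctured 3-ball to a circle. This map is null-homotopic, so a gauge transformation makes the projections agree near $y_i$. The isomorphism then extends over the three circle orbits to an equivariant homeomorphism. ∎
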